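\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,array,xspace,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\smc}[1]{\textup{\textsc{#1}}}
\newcommand{\sym}{\smc{Sym}}\newcommand{\alt}{\smc{Alt}}
\newcommand{\SL}{\smc{SL}}\newcommand{\GL}{\smc{GL}}
\newcommand{\PSL}{\smc{PSL}}\newcommand{\PGL}{\smc{PGL}}
\newcommand{\Sp}{\smc{Sp}}\newcommand{\Or}{\smc{O}}
\newcommand{\sds}{\textsf{SDS}\xspace}
\newcommand{\Circ}{\mathsf{Circ}}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[Primitive dynamics groups]{Primitive dynamics groups of Boolean
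  sequential dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The local functions of a $\pi$-independent sequential dynamical
  system generate a group of permutations of its periodic states, the
  \emph{dynamics group}. Macauley, McCammond and Mortveit studied these
  groups for elementary rules on a circle and asked what happens on
  other graphs. We prove a dichotomy that holds for all graphs and all
  Boolean rules: on every sufficiently large orbit where the action is
  primitive, either the rules are affine over $\F_2$ or they generate
  the alternating or symmetric group. Some size condition is needed,
  because rule $57$ on a triangle generates $\PGL_2(7)$, and this is
  the only exception whose orbit is the whole state space. As an
  application, every large, strongly connected, kinetically
  constrained spin system generates all even permutations of its
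  ergodic component, unless it acts there as rule $60$.
\end{abstract}

\maketitle

In a sequential dynamical system, or \sds, the vertices of a graph
carry states that are updated one at a time by local rules. When the
periodic states do not depend on the order of the updates, the rules
generate a group of permutations of these states. This \emph{dynamics
group}~\cite{HMR,MMM} records everything that can be achieved by
varying the order.

Macauley, McCammond and Mortveit~\cite{MMM} examined the dynamics
groups of the elementary rules on a circle, and two kinds of behavior
appear in their tables. Affine rules, such as $60$, $105$ and $150$,
give matrix groups over $\F_2$. The other rules give groups assembled
from symmetric and alternating groups, in several cases only
conjecturally. They proposed the extension to arbitrary graphs as a
harder problem, even for special classes of rules.

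In this article we show that the same two kinds of behavior account for
all graphs and all Boolean rules, which may differ from vertex to
vertex. We consider an orbit on which the group is \emph{primitive},
meaning that the updates respect no nontrivial partition of the orbit.
With finitely many exceptions, \emph{either the rules are affine on the
orbit or every even permutation of the orbit is produced by some update
order} (Theorem~\ref{thm:main}). We do not determine the finite set of
exceptions in general. We do determine it when the orbit is the whole
state space, and we show that it contains no system with a Coxeter
label $6$ or $12$ (Theorem~\ref{thm:exact}).

Earlier results concern particular families. Salo~\cite{Salo} confirmed
the conjecture of \cite{MMM} and \cite{Vielhaber} that rule $57$
generates the alternating group. Cameron and Fon-Der-Flaass~\cite{CF}
obtained symmetric and alternating groups from the order ideals of a
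poset. Striker~\cite{Striker} extended their argument to other toggle
groups, including those of independent sets; see also Numata and
Yamanouchi~\cite{NY} for paths. Bloom and Saracino~\cite{BS} treated
transitive toggle groups that contain a cycle. The affine case belongs
to the theory of groups generated by transvections~\cite{BH,McL}. Our
theorem is closest in spirit to Wilson's classification of sliding
puzzles~\cite{Wilson} and to the classification of reversible gates by
Aaronson, Grier and Schaeffer~\cite{AGS}. In the latter a gate may be
applied to any wires and extra bits are available, whereas each of our
rules acts in one fixed place.

Sections~\ref{sec:sds} and~\ref{sec:groups} state the main results and
the group theory we quote, some of which depends on the classification
of finite simple groups. Section~\ref{sec:flips} sorts pairs of updates
into five types. If only three of these occur, an elementary argument
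shows that the system is affine (Section~\ref{sec:affine}). The fourth
type forces the alternating group (Section~\ref{sec:mixed}), and the
fifth is responsible for the exceptions (Section~\ref{sec:twisted}).
Section~\ref{sec:monotone} applies the results to monotone rules, and
we end with some open problems.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Sequential Dynamical Systems}\label{sec:sds}

\begin{defn}[Dynamics groups]
  Let $Y$ be a graph on $\{1,\dots,n\}$. A \emph{local function} at $i$
  is a map $F_i\colon\F_2^n\to\F_2^n$ that changes at most the $i$th
  coordinate, in a way determined by the states of $i$ and its
  neighbors. A list $F_1,\dots,F_n$ is \emph{$\pi$-independent} if all
  compositions that use each $F_i$ once have the same periodic states.
  This holds, for instance, when every $F_i$ is invertible. The
  functions in a $\pi$-independent list permute the periodic states
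  \cite[Section~1]{MMM}, and the group they generate there is the
  \emph{dynamics group}.
\end{defn}

A dynamics group is a subdirect product of the groups induced on its
orbits, so we work with one orbit at a time and discard the coordinates
that are constant on it.

\begin{defn}[Orbit systems]
  An \emph{orbit system} is a set $X\subseteq\F_2^n$ with $|X|\ge3$,
  together with nontrivial permutations $t_1,\dots,t_n$ of $X$ of the
  form
  \[ t_i(x)=x+g_i(x)e_i,\qquad g_i\colon X\to\F_2, \]
  that generate a transitive group $G$. Here $e_i$ is the $i$th
  standard basis vector. We call the $t_i$ the \emph{generators}. The
  system is \emph{primitive} if $G$ is primitive on $X$. It is
  \emph{affine} if each $g_i$ agrees on $X$ with a polynomial of degree
  at most one, and \emph{universal} if $G$ contains $\alt_X$.
\end{defn}

An orbit system amounts to a connected subgraph of the $n$-cube with
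edges in all $n$ directions, where $t_i$ exchanges the ends of the
edges in direction $i$. In particular $n<|X|$, so there are finitely
many systems of each size. Each one comes from an invertible \sds on a
complete graph, by extending the $t_i$ by the identity. The transitive
toggle groups of \cite{Striker} come from the induced subgraphs.

\begin{thm}[Affine or universal]\label{thm:main}
  There is an absolute constant $N_0$ such that every primitive orbit
  system with $|X|\ge N_0$ is affine or universal.
\end{thm}

The groups that can arise in the affine case are listed in
Corollary~\ref{cor:groups}. Primitivity cannot be omitted, as one sees
by placing two unrelated systems side by side. Neither can the bound on
$|X|$.

\begin{exmp}[Rule $57$ on a triangle]\label{ex:57}
  Let $X=\F_2^3$, and let $t_i$ change $x_i$ unless $x_{i-1}=0$ and
  $x_{i+1}=1$, with subscripts mod $3$. The graph is the $3$-cube with
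  three pairwise skew edges removed. Label the states $000$, $100$,
  $010$, $110$, $001$, $101$, $011$, $111$ by $0,1,\dots,6,\infty$. Then
  \[ t_1=(0\,1)(4\,5)(6\,\infty),\quad t_2=(0\,2)(1\,3)(5\,\infty),\quad
     t_3=(0\,4)(2\,6)(3\,\infty). \]
  The first is the map $y\mapsto(1-y)/(1+y)$ over $\F_7$, and the
  others are its conjugates under $y\mapsto2y$ and $y\mapsto4y$. Thus
  $G$ is a transitive subgroup of $\PGL_2(7)$. It contains the
  $7$-cycle $t_1t_2t_1t_3$, hence all Sylow $7$-subgroups, and it
  contains odd permutations. So $G=\PGL_2(7)$, and the system is
  primitive but neither affine nor universal.
\end{exmp}

\begin{thm}[Systems of every size]\label{thm:exact}
  Consider a primitive orbit system.
  \begin{enumerate}
  \item If some product $t_it_j$ has order $6$ or $12$, then it is
    universal.
  \item If $X=\F_2^n$, then it is universal unless it is
    Example~\ref{ex:57}, up to complementing coordinates.
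  \end{enumerate}
\end{thm}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Groups}\label{sec:groups}

A nontrivial normal subgroup of a primitive group is transitive. If the
group $G$ of a primitive orbit system had nontrivial center, it would
therefore be cyclic of prime order. This is impossible, since $G$ is
generated by involutions and $|X|\ge3$. So \emph{every generator fails
to commute with some other generator}. Also \emph{every generator has a
fixed point}, for otherwise the level sets of the corresponding
coordinate would be blocks. We quote the following deeper facts.

\begin{thm}[O'Nan--Scott; see {\cite[Chapter~4]{DM}}]\label{thm:ons}
  A finite primitive group $G$ on $X$ has one of the following types.
  \begin{enumerate}
  \item Affine type: $X$ is an affine space over a prime field, and $G$
    acts by affine maps whose linear parts form an irreducible group.
  \item Product type: $X=\Gamma^r$ with $|\Gamma|\ge5$ and $r\ge2$, and
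    $G\le\sym_\Gamma\wr\sym_r$.
  \item Diagonal type: $X$ is $S^\ell$ modulo simultaneous left
    multiplication, where $S$ is nonabelian simple and $\ell\ge2$, and
    a point stabilizer lies in $\mathrm{Aut}(S)\times\sym_\ell$.
  \item $G$ is almost simple.
  \end{enumerate}
\end{thm}

Having affine type is a property of the permutation group. It should
not be confused with the system being affine in its given coordinates.

\begin{thm}[Guest--Spiga {\cite[Theorem~1.1]{GS}}]\label{thm:gs}
  Suppose that an element of a finite primitive group $G$ has no cycle
  of length equal to its order. Then $\alt_m^r\le G\le\sym_m\wr\sym_r$
  for some $m\ge5$ and $r\ge1$, acting on $r$-tuples of $k$-subsets of
  an $m$-set for some $k\ge1$.
\end{thm}

\begin{defn}[Standard actions]\label{def:standard}
  An almost simple primitive group is \emph{standard} in the following
  cases.
  \begin{enumerate}
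  \item[(a)] The socle is $\alt_m$, acting on $k$-subsets or on
    partitions into blocks of equal size.
  \item[(b)] The socle is classical with natural module $V=\F_q^d$, and
    $X$ is an orbit of subspaces $U$ of dimension $k\le d/2$, or of
    pairs $\{U,W\}$ with $\dim W=d-k$. In the linear case $U$ is
    arbitrary, and $U<W$ or $V=U\oplus W$. In the other cases $U$ is
    totally singular, nondegenerate or a nonsingular $1$-space, and
    pairs are needed only when $U$ is nondegenerate, $k=d/2$ and
    $W=U^\perp$.
  \item[(c)] The socle is symplectic, $q$ is even, and $X$ is the set
    of quadratic forms of one type that polarize to the symplectic
    form.
  \end{enumerate}
\end{defn}

\begin{thm}[Liebeck--Saxl, Liebeck--Shalev]\label{thm:fpr}
  Consider the almost simple primitive groups in which some nontrivial
  element fixes at least one fifth of the points. All but finitely many
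  are standard, and in cases \textup{(b)} and \textup{(c)} the field
  size $q$ is bounded.
\end{thm}

\begin{proof}
  By \cite{LSh} there is a constant $c$ such that, in a nonstandard
  group $G$, a random $c$-tuple of points has trivial stabilizer with
  probability tending to $1$ as $|G|\to\infty$. For our groups this
  probability is at most $1-5^{-c}$. By \cite{LSa}, a nontrivial element
  of a group of Lie type over a large field $\F_q$ fixes a proportion
  at most $4/(3q)$ of the points, or $O(q^{-1/2})$ when the socle is
  $\PSL_2(q)$.
\end{proof}

Burness and Guralnick~\cite{BG} give an exact list when one fifth is
replaced by more than one third. That threshold is too high for our
argument, and this is why $N_0$ is left unspecified.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Flips}\label{sec:flips}

Fix an orbit system. We write $\supp(g)$ for the set of states moved by
$g$, and $s^t$ for $t^{-1}st$. It is useful to enlarge the generating
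set.

\begin{defn}[Flips]
  A \emph{flip} is a nontrivial $s\in G$ for which there is a vector
  $v_s\in\F_2^n$, its \emph{direction}, such that $sx=x+v_s$ for all
  $x\in\supp(s)$. It is an involution, and we call its $2$-cycles
  \emph{$s$-edges}. Let $g_s\colon X\to\F_2$ be the indicator function
  of $\supp(s)$. A flip $t$ \emph{reads} a flip $s$ if $g_t$ changes
  across some $s$-edge, that is, if $s$ does not preserve $\supp(t)$.
\end{defn}

Flips with the same direction commute. Flips with different directions
never share an edge. The orbits of a group generated by $j$ flips have
at most $2^j$ points.

\begin{prop}[Recognizing affine systems]\label{prop:affine}
  An orbit system is affine iff for all $i$ and $j$ the function
  $g_i(t_jx)+g_i(x)$ has a constant value $a_{ij}$ on $\supp(t_j)$. In
  this case $g_i(x)+\sum_ja_{ij}x_j$ is constant on $X$.
\end{prop}

\begin{proof}
  If $g_i$ is affine, take $a_{ij}$ to be the coefficient of $x_j$.
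  Conversely, given the $a_{ij}$, the function $g_i(x)+\sum_ja_{ij}x_j$
  is invariant under every generator.
\end{proof}

\begin{defn}[Types of pairs]
  Let $s$ and $t$ be flips with different directions, and put
  $z=(st)^2$. Each orbit of $\gen{s,t}$ is a connected subgraph of a
  square. It is a point, an edge, a \emph{corner} (two adjacent edges),
  a path of three edges labeled $sts$ or $tst$, or the whole square.
  Table~\ref{tbl:pairs} defines five types of pairs according to the
  orbits that occur. Let $\Sigma$ be the union of the $sts$ paths and
  $T$ the union of the $tst$ paths.
\end{defn}

\begin{table}[ht]
\begin{tabular}{|l|l|c|}\hline
  type & orbits & order of $st$\\ \hline\hline
  commuting & no corners, $\Sigma=T=\emptyset$ & $2$\\
  braided & some corners, and otherwise only points & $3$\\
  one-way & no corners, exactly one of $\Sigma$, $T$ nonempty & $4$\\ \hline
  mixed & a corner and a nontrivial orbit of another kind & $6$ or $12$\\
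  twisted & no corners, both $\Sigma$ and $T$ nonempty & $4$\\ \hline
\end{tabular}\vspace*{2mm}
\caption{The five types of pairs of flips.\label{tbl:pairs}}
\end{table}

The $s$-edges across which $g_t$ changes are those in corners and in
$\Sigma$. So the members of a braided pair read each other across every
edge, and in a one-way pair exactly one member reads the other. On an
$sts$ path, $t$ fixes the two ends, $t^s$ fixes the two middle points,
and $z$ adds $v_t$. In particular, \emph{the ends of an $sts$ path
differ by $v_t$}. If there are no corners, then $\Sigma$ consists of the
states moved by $z$ and fixed by $t$ or $t^s$, and similarly for $T$.
Inspecting the orbits also gives the following.

\begin{prop}[Covering by fixed points]\label{prop:cover}
  If $s$ and $t$ are noncommuting flips, then every state is fixed by
  one of the nontrivial elements $s$, $s^t$, $t$, $t^s$, $z$. If they
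  are braided, then every state is fixed by one of the three conjugate
  elements $s$, $t$, $s^t$.
\end{prop}

We need one fact about three flips. Here and below, ``pair'' refers to
arbitrary flips in $G$, and not only to generators.

\begin{prop}[Joining $\Sigma$ to $T$]\label{prop:three}
  Suppose there are no mixed pairs. Let $s,t$ be twisted, let $u$ be a
  flip, and suppose that an orbit $O$ of $\gen{s,t,u}$ meets both
  $\Sigma$ and $T$. Then $|O|=8$, and either the group induced on $O$
  has order divisible by $2^6\cdot3^2$, or $s,t,u$ act on $O$ as in
  Example~\ref{ex:57}.
\end{prop}

\begin{proof}
  The orbit is a $3$-cube with an $sts$ path on one face and a $tst$
  path on the opposite face. Exactly one $s$-edge and one $t$-edge of
  the cube are missing, and they are skew. Some face in the directions
  $v_s,v_u$ has two $s$-edges, so $s,u$ are not braided and thus have no
  corners. The face in these directions that contains the missing
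  $s$-edge therefore has both of its $u$-edges or neither. The same
  applies to $t$. Hence three of the four possible $u$-edges are all
  present or all absent, and the fourth is the one skew to both missing
  edges. There are three cases.

  If all four are present, then $(ts^u)^2$ is a $3$-cycle on the first
  face and is trivial on the second. Its conjugates generate
  $\alt_4\times\alt_4$, and $t$ and $u$ each contribute a further factor
  of $2$ to the order.

  If only the fourth is present, then $u$ acts as a transposition
  joining the two faces. The stabilizers of its two points in
  $\gen{s,t}$ together generate $\gen{s,t}$. So its conjugates under
  this group form a connected graph, and they generate $\sym_8$.

  Otherwise the missing edges are three pairwise skew edges. There are
  $4\cdot2\cdot1=8$ such triples. The translations of the cube permute
  them freely, hence transitively, so we have Example~\ref{ex:57}.
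\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Affine systems}\label{sec:affine}

When the last two types of pairs are absent, the flips of smallest
support behave like transvections, and they force the rules to be
affine.

\begin{thm}[No mixed or twisted pairs]\label{thm:tame}
  A primitive orbit system with no mixed or twisted pairs is affine.
\end{thm}

\begin{proof}
  Let $M$ be the set of flips whose support is as small as possible.

  \emph{Step 1: $M$ is closed under conjugation.} Let $s\in M$, and let
  $t$ be a flip that does not commute with $s$. One of the following
  holds.
  \begin{enumerate}
  \item[(a)] The pair is braided. Then $t\in M$, and $s^t$ is a flip
    with direction $v_s+v_t$.
  \item[(b)] The pair is one-way and $s$ reads $t$. Then $s^t\ne s$ is
    a flip with direction $v_s$. If $t\in M$, then the supports of $s$
    and $s^t$ meet. Indeed, otherwise every $s$-edge lies in a $tst$
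    path, and $|\supp(t)|\ge2|\supp(s)|$.
  \item[(c)] The pair is one-way and $t$ reads $s$. Then $z$ is a flip
    with direction $v_t$ and support $\Sigma\subseteq\supp(s)$. By
    minimality $\Sigma=\supp(s)$ and $z\in M$. So $s^t=sz$ is a flip
    with direction $v_s+v_t$.
  \end{enumerate}
  In each case $s^t\in M$. Thus $\gen M$ is normal and transitive. We
  also see that $g_t$ changes across all $s$-edges or across none. For
  $s\in M$ and any flip $t$, let $\rho(t,s)\in\F_2$ be this constant
  change.

  \emph{Step 2: $\rho(t,s)$ depends only on $t$ and $v_s$.} Suppose
  this fails for a flip $t$ and a direction $v$. The members of $M$ with
  direction $v$ then fall into two nonempty classes $R_1$ and $R_0$,
  according to whether or not $t$ reads them. Members of different
  classes share no edge, so their supports are disjoint and their
  product is a flip. In particular, the support of a member of $M$ is a
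  proper subset of $X$. Call $s\in M$ \emph{balanced} if every $u\in M$
  that $s$ reads also reads $s$. We show that no member of $M$ is
  balanced, and then exhibit one that is.

  Take $a\in R_1$ and $b\in R_0$. The function $g_t$ changes across some
  but not all edges of $ab$, so the pair $ab,t$ is one-way. Hence
  $c=(abt)^2$ is a flip with direction $v_t$ and support $\supp(a)$, and
  $ac$ is a third flip with this support. Some $u\in M$ fails to preserve
  this set, so $a$, $c$ and $ac$ all read $u$. Since
  $\rho(u,ac)=\rho(u,a)+\rho(u,c)$, the flip $u$ does not read all three.
  Thus unbalanced flips exist. They form a union of conjugacy classes,
  and so they generate a transitive group. Now if a balanced $s$ reads
  $u\in M$, then the pair is braided, so $u$ is conjugate to $s$ and is
  balanced. The support of a balanced flip would therefore be preserved
  by all unbalanced flips, which is impossible.

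  Next let $Z$ be the union of the supports of the members of $R_1$.
  Since $Z\ne X$, there are $a\in R_1$ and $u\in M$ with
  $\supp(a^u)\not\subseteq Z$. Then $a$ reads $u$. Case (b) would give
  $a^u\in R_1$, so $a$ and $u$ are braided. For any $b\in R_0$ the flip
  $ab$ has larger support than $u$, so $ab$ and $u$ are not braided and
  have no corners. Each corner of $a,u$ must therefore be continued by a
  $b$-edge opposite to its $a$-edge. Comparing sizes gives
  $\supp(b)=\supp(a)+v_u$, so $R_0$ has just one member $b$. If $b$ were
  unbalanced, then (b) would produce a second member. Hence $b$ is
  balanced, a contradiction.

  \emph{Step 3: the rules are affine.} Let $M'$ consist of the members
  of $M$ whose direction is one of $e_1,\dots,e_n$. As $t_1$ has a fixed
  point, it reads some member of $M$, and so $M'\ne\emptyset$ by (a) and
  (c). Cases (a)--(c) also show that $s^t\in\gen{M'}$ whenever $s\in M'$
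  and $t$ is a generator. Thus $\gen{M'}$ is normal and transitive, and
  $M'$ contains flips in all $n$ directions. By Step~2 we may put
  $a_{ij}=\rho(t_i,s)$ for any $s\in M'$ with direction $e_j$. The
  function $g_i(x)+\sum_ja_{ij}x_j$ is invariant under $M'$, so it is
  constant.
\end{proof}

Once Theorem~\ref{thm:main} is proved, a classical result identifies
the groups.

\begin{cor}[The groups]\label{cor:groups}
  The group of a primitive orbit system with $|X|\ge N_0$ is $\alt_X$ or
  $\sym_X$, or is isomorphic to $H$ or $\F_2^d\rtimes H$, where $H$ is
  one of
  \[ \SL_d(2),\quad \Sp_d(2),\quad \Or^\pm_d(2),\quad \sym_{d+1},\quad
     \sym_{d+2}. \]
\end{cor}

\begin{proof}
  We may assume the system is affine. Since $X$ spans $\F_2^n$
  affinely, $G$ acts by affine maps on $\F_2^n$. The digraph with an arc
  $j\to i$ when $a_{ij}=1$ is strongly connected: if no arc left a
  nonempty proper set $J$, then agreement outside $J$ would define a
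  system of blocks. Let $R$ be the kernel of $(a_{ij})$ and let
  $V=\F_2^n/R$. The linear parts of the generators induce transvections
  of $V$. An invariant subspace of $\F_2^n$ not contained in $R$ contains
  some $e_i$, and then all of them, so $V$ is irreducible. By primitivity
  $X$ injects into $V$, so $G$ acts faithfully on $V$, and it contains
  all of the nonzero translations or none. McLaughlin~\cite{McL} proved
  that every irreducible group generated by transvections over $\F_2$ is
  in the displayed list.
\end{proof}

\begin{rem}[Toggle groups]
  Bloom and Saracino~\cite{BS} ask which primitive toggle groups of
  degree $N$ contain a cycle of length at least $N-2$ but do not contain
  $\alt_N$. There are only finitely many. An induced subgraph has no
  $sts$ paths as orbits, so in the affine case $(a_{ij})$ is an
  alternating form and $H\le\Sp_d(2)$. On the other hand, by
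  \cite[Theorem~1.2]{Jones}, every nonabelian composition factor of a
  group in question is a projective special linear group or a Mathieu
  group. For large $N$ this is incompatible with
  Corollary~\ref{cor:groups}.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Mixed pairs}\label{sec:mixed}

Before applying Theorem~\ref{thm:gs}, we rule out product actions
altogether.

\begin{prop}[No products]\label{prop:product}
  The group of a primitive orbit system does not have product type.
\end{prop}

\begin{proof}
  Suppose $X=\Gamma^r$ as in Theorem~\ref{thm:ons}. Call an element
  \emph{outer} if it permutes the $r$ factors nontrivially, and
  \emph{inner} otherwise. If an outer element moves factor $i$ to factor
  $j$, then at its fixed points each of these two coordinates determines
  the other. We call this a constraint on $\{i,j\}$.

  We first show that any two outer generators $s$ and $t$ commute. If
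  not, select one constraint for each outer element among
  $s,s^t,t,t^s,z$. We choose a state one coordinate at a time so as to
  violate them all, noting that each constraint forbids one value of the
  later of its two coordinates. If $z$ is inner, begin with a factor and
  a value that $z$ moves. At most four values are forbidden at each later
  step. If $z$ is outer, then $s$ and $t$ permute the factors
  differently, so their constraints can be selected on different pairs.
  Put last a factor that lies in just one of these pairs. Again at most
  four values are forbidden at each step. As $|\Gamma|\ge5$, we obtain a
  state that contradicts Proposition~\ref{prop:cover}.

  By primitivity the outer generators induce a transitive group on the
  factors. It is abelian, so none of them fixes a factor. Let $t$ be one
  of them, and let $s=(s_1,\dots,s_r)$ be an inner generator that does
  not commute with $t$. After relabeling, $t$ exchanges the first two
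  coordinates and $s_1a\ne s_2a$ for some $a\in\Gamma$. Every state
  beginning $(a,a)$ is moved by $s$, $s^t$ and $z$. If $r>2$, we can use
  another pair of factors exchanged by $t$ to ensure that it is moved by
  $t$ and $t^s$ as well. Hence $r=2$ and $t(a,b)=(b,a)$.

  Now let $s=(s_1,s_2)$ be any inner generator. An orbit $O$ of
  $\gen{s_1,s_2}$ on $\Gamma$ is the projection of an orbit of
  $\gen{s,s^t}$, so $|O|\le4$. For $a\in O$ and $y\notin O$, the
  $\gen{s,t}$-orbit of $(a,y)$ has at least $2|O|$ points, so in fact
  $|O|\le2$. Moreover $s_1$ and $s_2$ have no common $2$-cycle, as this
  would give a common edge of $s$ and $t$. So each $2$-cycle $(a\,b)$ of
  one is fixed pointwise by the other, and $(a,a)$ and $(b,b)$ are the
  ends of an $sts$ path. Write $a\approx b$ when the states $(a,a)$ and
  $(b,b)$ are equal or differ by $v_t$ in $\F_2^n$. This is a nontrivial
  equivalence relation with classes of size at most $2$, and the
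  components of the inner generators preserve each class.

  An outer generator $u\ne t$ commutes with $t$, so
  $u(a,b)=(\beta b,\beta a)$ for an involution $\beta$. If $\beta$ has no
  fixed point, then $u$ adds $v_u$ to every state $(a,a)$, and $\beta$
  preserves $\approx$. This cannot hold for all such $u$, since $G$ is
  primitive. So some $\beta$ fixes a point $a$. It fixes no other, since
  $u$ and $t$ share no edge. The outer generators commute, so they all
  fix $(a,a)$, and some inner generator $s$ must move it. Say
  $s_1a=b\ne a$, and put $c=\beta b$. Neither $c$ nor $s_2c$ lies in
  $\{a,b\}$. The orbit of $(a,a)$ under $\gen{s,t,u}$ contains the seven
  states in $\{a,b\}^2\cup\{a,c\}^2$ together with $(b,s_2c)$ and
  $(s_2c,b)$. This is too many for three flips.
\end{proof}

\begin{thm}[Mixed pairs]\label{thm:mixed}
  A primitive orbit system with a mixed pair is universal.
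\end{thm}

\begin{proof}
  If $s,t$ is mixed, then $st$ has order $6$ or $12$ and its cycles have
  length at most $4$. By Theorem~\ref{thm:gs} and
  Proposition~\ref{prop:product}, $G$ is $\alt_m$ or $\sym_m$ acting on
  $k$-subsets, where we may assume $k\le m/2$. The nontrivial elements
  $g=(st)^3$ and $h=(st)^4$ have disjoint supports in $X$. Choose points
  $a$ and $b$ of the $m$-set with $ga\ne a$ and $hb\ne b$. If $k\ge2$,
  some $k$-subset contains exactly one of $a,ga$ and exactly one of
  $b,hb$, and it is moved by both elements. Hence $k=1$.
\end{proof}

This proves Theorem~\ref{thm:exact}(1).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Twisted pairs}\label{sec:twisted}

Call a primitive orbit system \emph{exceptional} if it is neither
affine nor universal. By Theorems~\ref{thm:tame} and~\ref{thm:mixed},
an exceptional system has a twisted pair and no mixed pair. In
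particular, any two noncommuting flips generate a dihedral group of
order $6$ or $8$. By Proposition~\ref{prop:cover}, some involution
fixes at least one fifth of the states. We go through the families of
groups that this leaves open.

\subsection*{Subsets and partitions}

\begin{prop}[Subsets]\label{prop:subsets}
  If $m\ge48$, then the group of an exceptional system is not $\alt_m$ or
  $\sym_m$ acting on $k$-subsets with $2\le k<m/2$, or on partitions into
  two blocks of size $k=m/2$.
\end{prop}

\begin{proof}
  Suppose it is, and let $\Omega$ be the $m$-set. Let $s,t$ be
  noncommuting generators and let $D=\gen{s,t}$. Every state has a
  nontrivial stabilizer in $D$. The same is true of every set $B$ of at
  most $k$ points taken from at most two $D$-orbits on $\Omega$. Indeed,
  $B$ can be enlarged to a $k$-subset using points of other orbits while
  avoiding one further orbit entirely. No element of $D$ takes this
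  subset to its complement, and an element that preserves it preserves
  $B$.

  If $|D|=6$, it follows that $D$ has one orbit of size $3$ on $\Omega$
  and fixes all other points, so $s$ and $t$ are transpositions. If
  $|D|=8$, then a point moved by $z$ lies in an orbit $P$ of size $4$.
  After possibly exchanging $s$ and $t$, some $a\in P$ has stabilizer
  $\gen s$. Then $t$ has two $2$-cycles on $P$, and $s$ induces a
  transposition joining them. The sets $B=\{a,y\}$ with $y\notin P$ show
  that $s$ is trivial outside $P$. When $k\ge3$, the sets
  $B=\{a,ta,y\}$ show the same for $t$.

  Suppose now that some generator $t$ is not a transposition. We have
  shown that every other generator commutes with $t$ or is a
  transposition joining two of its $2$-cycles. So the support of $t$ in
  $\Omega$ is $G$-invariant, and $t$ has no fixed points in $\Omega$.
  Since $t$ is not central, $k=2$. The $2$-cycles of $t$ are now
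  themselves states. Call two of them equivalent if they are equal or
  differ by $v_t$, and partition $\Omega$ into the unions of equivalent
  cycles. The parts have size $2$ or $4$. Each generator that is a
  transposition lies within a part, since it is a cycle of $t$ or joins
  two cycles that are the ends of an $sts$ path.

  The remaining generators commute with one another and have no fixed
  points in $\Omega$. If such a generator $u$ shares no $2$-cycle on
  $\Omega$ with $t$, then it adds $v_u$ to every cycle of $t$, and so it
  preserves the partition. As $G$ does not preserve it, some such $u\ne t$
  shares a cycle $(a\,b)$ with $t$. It shares only one, for otherwise $u$
  and $t$ would have a common edge in $X$. Thus $\{a,b\}$ is the fixed
  set of $ut$ in $\Omega$, and only a transposition among the generators
  can move this set. Say $s=(b\,c)$ does so. The conjugates of $s$ under
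  $\gen{t,u}$ generate the symmetric groups of the disjoint sets
  $\{b,c,utc\}$ and $\{a,tc,uc\}$. So $\gen{s,t,u}$ has an orbit with at
  least $9$ states, which is impossible.

  All generators are therefore transpositions, and any two commute or are
  braided. By Proposition~\ref{prop:affine} the system is affine, a
  contradiction.
\end{proof}

\begin{prop}[Partitions]\label{prop:partitions}
  If $m$ is large, then the group of an exceptional system is not
  $\alt_m$ or $\sym_m$ acting on partitions into at least three blocks of
  size $b\ge2$.
\end{prop}

\begin{proof}
  Let $D$ be generated by a twisted pair. It suffices to find a partition
  with trivial stabilizer in $D$. Some orbit $O$ of $D$ on the $m$-set
  contains two points $x,y$ whose stabilizers meet trivially. If
  $b\ge9$, form one block that meets $O$ only in $x$ and another that
  meets it only in $y$, each containing a whole $D$-orbit. If $b\le8$, put
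  the points of $O$ in separate blocks, and fill these with points from
  pairwise different $D$-orbits. In either case, an element of $D$ that
  preserves a partition with these blocks fixes $x$ and $y$.
\end{proof}

\subsection*{Geometry over $\F_2$}

Next we consider groups that act on an affine space $A$ over $\F_2$
containing $X$. This space is not assumed to be related to the
coordinates in $\F_2^n$. Write $\mu(B)=|B|/|A|$, and let $A_g$ be the
fixed set of $g$.

\begin{prop}[Dihedral actions]\label{prop:dihedral}
  Let involutions $s,t$ generate a dihedral group $D$ of order $8$ acting
  faithfully and affinely on $A$, and suppose that every point is fixed by
  one of $s,s^t,t,t^s$ and $z=(st)^2$. Put
  \[ \Sigma_A=(A_t\cup A_{t^s})\setminus A_z,\qquad
     T_A=(A_s\cup A_{s^t})\setminus A_z. \]
  If $\mu(T_A)\ge\mu(\Sigma_A)>0$, then one of the following holds.
  \begin{enumerate}
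  \item $A=\Sigma_A\cup T_A$ and $\mu(A_s)=\mu(A_t)=1/4$.
  \item $T_A$ is a hyperplane and $\Sigma_A$ is a subspace of codimension
    $2$. The other two hyperplanes disjoint from $\Sigma_A$ are exchanged
    by $t$, and $\mu(A_t)\le1/4$.
  \item $\Sigma_A$ and $T_A$ are subspaces of codimension $2$ whose union
    is a hyperplane.
  \end{enumerate}
\end{prop}

\begin{proof}
  Let $\sigma=\mu(\Sigma_A)$ and $\tau=\mu(T_A)$. A point fixed by two of
  $s,s^t,t,t^s$ is fixed by $z$, so $\Sigma_A$ and $T_A$ are disjoint and
  \[ \sigma+\tau=1-\mu(A_z)\ge\tfrac12,\qquad
     \tau=2\bigl(\mu(A_s)-\mu(A_s\cap A_{s^t})\bigr). \]
  The intersection is empty or has codimension at most twice that of
  $A_s$. As $1/4\le\tau<1$, it follows that $\tau$ is $1/4$, $3/8$ or
  $1/2$. The value $3/8$ requires that $A_s$ and $A_{s^t}$ have
  codimension $2$ and meet in codimension $4$.

  To exclude this, let $\phi\colon A\to\F_2^2$ be an affine map with zero
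  set $A_s$, and let $\phi'=\phi\circ t$. Then $(\phi,\phi')$ maps onto
  $\F_2^4$. The map $s$ preserves $\phi$ because it is an involution. It
  permutes the level sets of $\phi'$ and has a fixed point in each, so it
  preserves $\phi'$ too. Thus both $t$ and $t^s$ exchange $\phi$ and
  $\phi'$. The points where $\phi$ and $\phi'$ are distinct and nonzero are
  then fixed by none of $s,s^t,t,t^s$, so they are fixed by $z$. These
  points span $A$ affinely, which contradicts $z\ne1$. The same reasoning
  applies to $\sigma$ if $\sigma\ge1/4$. Since $\mu(A_z)$ is zero or a
  power of $1/2$, we conclude that $(\tau,\sigma)$ is $(\frac12,\frac12)$,
  $(\frac12,\frac14)$ or $(\frac14,\frac14)$. The first of these is
  case~(1).

  The level sets of $x\mapsto x+zx$ are parallel subspaces, which we call
  fibers. They are permuted by $D$, and $z$ preserves each. The fiber over
  $w\ne0$ meets $T_A$ in the affine subspace defined by $x+sx\in\{0,w\}$,
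  and similarly for $\Sigma_A$. So it lies in one of these sets or is
  divided equally between them, and a divided fiber is $D$-invariant. When
  $\tau=\sigma=1/4$ there is only one fiber besides $A_z$, and we have
  case~(3).

  When $(\tau,\sigma)=(\frac12,\frac14)$ there are three fibers besides
  $A_z$. If $\Sigma_A$ is not one of them, then two are divided, the third
  lies in $T_A$, and all are $D$-invariant. Then $A_s$ meets two parallel
  fibers in densities $1/16$ and $1/8$, which is impossible for a
  subspace. So $\Sigma_A$ is a fiber and $T_A$ is the union of two. Since
  $A_s$ meets $T_A$ in a hyperplane of $T_A$, the vector $x+sx$ is constant
  on $T_A\setminus A_s$, where it equals $x+zx$. The two fibers in $T_A$
  are therefore $T_A\cap A_s$ and $T_A\cap A_{s^t}$, and $t$ exchanges
  them. Finally, $A_t$ is a proper subspace of the hyperplane
  $A\setminus T_A$. This is case~(2).
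\end{proof}

\begin{prop}[Actions over $\F_2$]\label{prop:two}
  Suppose that $G$ acts by affine maps on an affine space $A$ over $\F_2$,
  that its linear parts form an irreducible group, and that $X$ is an
  orbit meeting every nonempty subspace of codimension at most $5$. Then
  the system is not exceptional.
\end{prop}

\begin{proof}
  Suppose it is. If a point of $A$ is moved by each of five elements, then
  so is every point of some subspace of codimension at most $5$ through
  it, and hence so is some point of $X$. In particular,
  Proposition~\ref{prop:cover} holds for all points of $A$.

  \emph{Step 1: if a flip $t$ has a fixed point, then $\mu(A_t)\ge1/4$.}
  The direction space of $A_t$ is proper and nonzero, so some generator
  $s$ does not preserve it. If $s,t$ are braided, then $\mu(A_t)\ge1/3$ by
  Proposition~\ref{prop:cover}. Otherwise they generate a group of order
  $8$, and $\Sigma_A\ne\emptyset$. If $\mu(A_t)<1/4$, then
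  $\mu(\Sigma_A)\le1/4$, so $T_A\ne\emptyset$.
  Proposition~\ref{prop:dihedral} now shows that $\Sigma_A$ is a subspace
  of codimension $2$. Then $A_t$ and $A_{t^s}$ are complementary halves of
  it and are parallel, contrary to the choice of $s$.

  From now on let $s,t$ be a twisted pair. The sets $\Sigma_A$ and $T_A$
  meet $X$ in $\Sigma$ and $T$, and we may assume that
  Proposition~\ref{prop:dihedral} applies.

  \emph{Step 2: for a generator $u$, no orbit of $K=\gen{s,t,u}$ on $A$
  meets both $\Sigma_A$ and $T_A$.} Both sets are unions of subspaces of
  codimension at most $2$. So if $g\Sigma_A$ meets $T_A$ for some $g\in K$,
  then it does so in $X$, and we have an orbit $O$ as in
  Proposition~\ref{prop:three}.

  Suppose $K$ has a subgroup of order $9$. This subgroup has at most four
  subgroups of order $3$. Their fixed sets have density at most $1/4$ and
  share a point, so they do not cover $A$. Thus they do not cover $X$, and
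  $K$ has an orbit with at least $9$ states, which is impossible.

  So $K$ acts on $O$ as the $3$-transitive group $\PGL_2(7)$, and $s$ has
  three $2$-cycles there. By Step~1, the three corresponding vectors
  $x+sx$, computed in $A$, lie in a space of dimension at most $2$. Hence
  some four or six points of $O$ sum to zero in $A$. If six do, then any
  six do, and two points coincide. If four do, then $O$ contains the sum of
  any three of its points and is an affine $3$-space. But an affine
  involution of such a space cannot have exactly two fixed points.

  \emph{Step 3: the three cases of Proposition~\ref{prop:dihedral}.} In
  case~(1), Step~2 shows that every generator preserves $\Sigma_A$,
  contrary to transitivity on $X$.

  In case~(2), choose a generator $u$ with $uT_A\ne T_A$. By Step~2 the
  images of $T_A$ under $\gen{t,u}$ are hyperplanes disjoint from
  $\Sigma_A$, and all three of these occur. So $\gen{t,u}$ has order
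  divisible by $3$ and the pair $t,u$ is braided. This gives
  $\mu(A_t)\ge1/3$, a contradiction.

  In case~(3), $z$ adds a fixed vector $w$ on the hyperplane
  $H=\Sigma_A\cup T_A$ and is trivial off it. The subspaces $A_s$ and $A_t$
  each meet $H$ in density $1/8$, so by Step~1 they have codimension
  exactly $2$. We can therefore write
  \[ sx=x+p(x)a+f(x)w,\qquad tx=x+p'(x)b+f'(x)w, \]
  where $a,b\notin\{0,w\}$, and $(p,f)$ and $(p',f')$ are affine
  surjections onto $\F_2^2$. Denote linear parts by bars. Since $s$ and $t$
  are involutions, $\bar p,\bar f$ vanish on $a,w$ and $\bar p',\bar f'$
  vanish on $b,w$. Since $s$ and $t$ commute modulo $w$, they preserve $p$
  and $p'$, so $\bar p(b)=\bar p'(a)=0$. It follows that
  \[ stx+tsx=\bigl(\bar f(b)p'(x)+\bar f'(a)p(x)\bigr)w. \]
  This vector is nonzero exactly on $H$, and $(p,p')$ equals $(1,0)$ on
  $\Sigma_A$ and $(0,1)$ on $T_A$. Hence $\bar f(b)=\bar f'(a)=1$ and
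  $p+p'$ is nonconstant, so there is a point where $p=p'=0$. Adding $a$ or
  $b$ or both, we find a point where also $f=f'=1$. These four equations
  then have a solution $x\in X$. But $sx=tx\ne x$, whereas $s$ and $t$ share
  no edge.
\end{proof}

\subsection*{Classical groups}

Now let $G$ be as in Definition~\ref{def:standard}(b), with $q$ fixed
and $d\to\infty$. We use the following standard estimate.

\begin{rem}[Equidistribution]\label{rem:equi}
  Let $j$ be $1$ or $2$, and let $\Lambda\subseteq V^j$ consist of the
  independent $j$-tuples on which the forms defining $G$, if any, take
  prescribed admissible values. If $V_0\le V$ has bounded codimension and
  $d$ is large, then every coset of $V_0^j$ contains at least
  $\epsilon q^{jd}$ members of $\Lambda$, with $\epsilon>0$ independent of
  $d$. To see this, shrink $V_0$ to a nondegenerate subspace of bounded
  codimension and take coset representatives in $(V_0^\perp)^j$. The values
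  of the forms on $V_0^j$ are asymptotically equidistributed.
\end{rem}

If $g\ne1$ is induced by a linear map with an eigenspace of dimension
greater than $d/2$, let $E(g)$ be that eigenspace. Otherwise let
$E(g)=0$. For $g\ne1$ induced by any semilinear map, only $O(q^{d/2})$
vectors outside $E(g)$ are eigenvectors.

\begin{prop}[Five fixed sets]\label{prop:classical}
  Let $d$ be large, and suppose that the fixed sets of nontrivial elements
  $h_1,\dots,h_5$ of $G$ cover $X$. Then $X$ is an orbit of $1$-spaces, and
  $V=E(h_1)\cup\dots\cup E(h_5)$.
\end{prop}

\begin{proof}
  First let $k\ge2$. Take a member $U$ or $\{U,W\}$ of $X$ and independent
  vectors $x,y\in U$, and move all of them by a random element of the
  quasisimple classical group. By Witt's lemma $(x,y)$ is uniform on a set
  $\Lambda$ as above. Also, the orbit of any $w\notin\gen{x,y}$ under the
  stabilizer of $x$ and $y$ has size at least $\epsilon q^d$. So, given $x$
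  and $y$, the probability that $w\in U$ is $O(q^{-d/2})$. The same bound
  holds for $w\in U^\perp$ when $k=d/2$.

  Let $g\ne1$ be semilinear. If $gx\in\gen{x,y}$, then $x$ is an eigenvector
  or $y\in\gen{x,gx}$, and the latter has probability $o(1)$. Applying the
  preceding bound to $w=gx$, and arguing likewise for $y$, we see that
  outside an event of probability $o(1)$,
  \[ gU=U\quad\text{implies}\quad x,y\in E(g). \]
  The other ways in which an element $g$ can fix our member of $X$ have
  probability $o(1)$. If $gU=W=U^\perp$, then
  $gx\in U^\perp\setminus\gen{x,y}$. If $gU=W$ in the linear case, then $W$
  is a prescribed one of the unboundedly many partners of $U$. If $g$ is a
  duality with $gU=U$, then $k=d/2$ and $U$ lies in a hyperplane determined
  by $x$.

  Choose hyperplanes $H_i\supseteq E(h_i)$. By averaging, some vector $x_0$
  lies outside at least three of them, and some $y_0$ lies outside the
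  remaining two. With probability bounded away from zero, $x\equiv x_0$ and
  $y\equiv y_0$ modulo $\bigcap H_i$. So some member of $X$ is moved by all
  five elements, a contradiction.

  If $k=1$ and $X$ consists of pairs, the same argument applies with $x$
  spanning $U$ and $y\in V^*$ a functional with kernel $W$. Here we use the
  eigenspaces in $V^*$ for $y$, and the quadratic form $y(x)$ on
  $V\oplus V^*$.

  Thus $X$ consists of $1$-spaces. If some $x_0$ lies in no $E(h_i)$, choose
  the $H_i$ to avoid it. The coset $x_0+\bigcap H_i$ then contains a vector
  that spans a member of $X$ and is an eigenvector of no $h_i$, which is
  again a contradiction.
\end{proof}

\begin{prop}[Actions over $\F_3$]\label{prop:field3}
  The group of an exceptional system does not have affine type over $\F_3$,
  and it is not a classical group on $1$-spaces of $\F_3^d$ with $d$ large.
\end{prop}

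\begin{proof}
  In the first case let $A=X$ and let $E(g)$ be the fixed set of $g$. In the
  second let $A=V$. In both cases the sets $E(g)$, for the elements listed
  in Proposition~\ref{prop:cover}, cover $A$. Call an involution $g$ a
  \emph{reflection} if $E(g)$ is a hyperplane, its \emph{mirror}. In the
  second case we let it act on $V$ by the lift that fixes the mirror
  pointwise.

  We claim that noncommuting flips $s,t$ are reflections. If they are
  braided, then three proper subspaces cover $A$, so each is a hyperplane.
  Otherwise at least one of the two flips, say $t$, is a reflection, since
  $4/9+1/3<1$. The mirrors of the commuting reflections $t$ and $t^s$ meet in
  $E(z)$, and together they cover $5/9$ of $A$. Since $5/9+2/9<1$, the flip
  $s$ is a reflection too. In particular all generators are reflections.

  Let $s,t$ be twisted and let $Z=E(z)$, a subspace of codimension $2$. By
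  irreducibility there is a generator $u$ such that $uZ$ is not parallel to
  $Z$. One of $E(s),E(s^t)$, say $H$, contains no translate of $uZ$. One of
  $uE(t),uE(t^s)$, say $H'$, contains no translate of $Z$. Then $H\cap H'$
  has codimension $2$ and differs from $Z$ and $uZ$, so it contains a point
  outside $Z\cup uZ$. In the classical case, Remark~\ref{rem:equi} lets us
  choose this point to span a member of $X$ and not to be an eigenvector of
  $z$ or $z^u$. In either case we obtain a state in $T\cap u\Sigma$.

  By Proposition~\ref{prop:three}, the order of $\gen{s,t,u}$ is divisible
  by $2^6$ or by $7$. However, a group generated by three reflections acts
  on the span of their roots with a $3$-group as kernel, and
  $|\GL_3(3)|=2^5\cdot3^3\cdot13$.
\end{proof}

\subsection*{The main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Suppose there are exceptional systems with $|X|\to\infty$, and consider
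  the types in Theorem~\ref{thm:ons}. Product type is excluded by
  Proposition~\ref{prop:product}.

  Affine type over $\F_2$ or $\F_3$ is excluded by
  Propositions~\ref{prop:two} and~\ref{prop:field3}. Over $\F_p$ with
  $p\ge5$, the $2$-group generated by a twisted pair has a fixed point.
  Proposition~\ref{prop:cover} then covers a vector space by five proper
  subspaces, although at least $p+1$ are needed.

  In diagonal type we show that an involution $(\alpha,\pi)$ in a point
  stabilizer fixes a proportion $o(1)$ of the states. It fixes the class of
  $(x_1,\dots,x_\ell)$ when $\alpha(x_{\pi(i)})x_i^{-1}$ is independent of
  $i$. If $\pi=1$, the proportion is $|S:C_S(\alpha)|^{1-\ell}$. This tends
  to $0$, because $S$ acts faithfully on the cosets of $C_S(\alpha)$. If
  $\pi\ne1$ and $\ell=2$, the fixed states correspond to the elements of $S$
  inverted by $\alpha$, and these give distinct solutions of $g^2=1$ in
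  $S\rtimes C_2$. By the Frobenius--Schur formula their number is at most the
  sum of the irreducible character degrees. This is at most $2+2|S|/\delta$,
  where $\delta$ is the least degree of a nontrivial representation of $S$,
  and $\delta\to\infty$ by Jordan's theorem. In the remaining case,
  $\pi\ne1$ and $\ell\ge3$, a weaker bound is enough: a coordinate moved by
  $\pi$ is determined by the others, so the proportion is at most
  $1/|S|\le1/60$. In no case do we reach one fifth.

  So $G$ is almost simple. By Theorem~\ref{thm:fpr} we may assume it is
  standard, with $q$ fixed and $d\to\infty$ in the classical cases. The
  natural action of $\alt_m$ or $\sym_m$ is universal, and the rest of
  case~(a) is excluded by Propositions~\ref{prop:subsets}
  and~\ref{prop:partitions}.

  In case~(c), let $B$ be the symplectic form and fix $Q\in X$. The forms
  $Q+B(\cdot,v)^2$ with $v\in V$ make up an affine space over $\F_2$, on
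  which $G$ acts with irreducible linear parts. The set $X$ is defined by
  the nondegenerate quadratic equation $\mathrm{Tr}_{\F_q/\F_2}Q(v)=0$. By
  Remark~\ref{rem:equi}, Proposition~\ref{prop:two} applies.

  In case~(b), take a twisted pair $s,t$. By
  Proposition~\ref{prop:classical}, $X$ consists of $1$-spaces and $V$ is
  covered by $E(s)$, $E(s^t)$, $E(t)$, $E(t^s)$ and $E(z)$. Hence $q\le4$.
  Propositions~\ref{prop:two} and~\ref{prop:field3} exclude $q=2$ and $q=3$.
  If $q=4$, the five subspaces must be the five hyperplanes through a
  subspace of codimension $2$. Then $s$ is linear, and on this projective
  line it fixes three points and exchanges the other two. This is
  impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}(2)]
  A primitive system with $X=\F_2^n$ is not affine. Indeed, if $(a_{ij})$ is
  invertible then some state is fixed by all generators, and otherwise the
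  cosets of its kernel are blocks. So a system that is not universal is
  exceptional. Its degree $2^n$ rules out diagonal type, and
  Propositions~\ref{prop:product} and~\ref{prop:two} show that $G$ is almost
  simple.

  By Guralnick~\cite{Gur}, a nonabelian simple transitive group of degree
  $2^n$ is $\alt_{2^n}$, or $\PSL_2(p)$ on the projective line with
  $p=2^n-1$ prime. So $G\le\PGL_2(p)$, and its nontrivial elements fix at
  most two states. Proposition~\ref{prop:cover} gives $2^n\le10$, so $n=3$.
  Each generator has a fixed point and therefore omits exactly one edge of
  the cube. Two omitted edges cannot meet, as this would give a mixed pair.
  So the three are pairwise skew, and as in the proof of
  Proposition~\ref{prop:three} we have Example~\ref{ex:57}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Monotone rules}\label{sec:monotone}

Primitivity can often be checked without knowing the orbit. We
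illustrate this with the constraints that define the kinetically
constrained spin models of statistical physics~\cite{CMRT}.

\begin{defn}[Monotone systems]
  Let $n\ge2$. Suppose each $g_i\colon\{0,1\}^n\to\{0,1\}$ is nondecreasing,
  does not depend on $x_i$, and equals $1$ at $\one=(1,\dots,1)$. The maps
  $x\mapsto x+g_i(x)e_i$ on the orbit $X$ of $\one$, the \emph{ergodic
  component}, form a \emph{monotone system}. It is \emph{strongly connected}
  if the digraph with an arc $j\to i$ whenever $t_i$ reads $t_j$ on $X$ is
  strongly connected.
\end{defn}

Given a path from $x$ to $\one$, replace each state by the coordinatewise
maximum of the states so far. This shows that every $x\in X$ can reach
$\one$ by moves that only raise coordinates. It follows that $X$ contains
every state above $x$.

\begin{prop}[Primitivity]\label{prop:primitive}
  A strongly connected monotone system is primitive.
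\end{prop}

\begin{proof}
  Let $\sim$ be a $G$-invariant equivalence relation other than equality.
  Call an edge \emph{collapsed} if its ends are equivalent. If $x\sim y$ with
  $g_i(x)=1$ and $g_i(y)=0$, then $t_ix\sim y\sim x$, so a $t_i$-edge is
  collapsed.

  Suppose no edge is collapsed. Then the generators preserve the difference
  of equivalent states, so there is $w\ne0$ with $x\sim x+w$ and
  $g_i(x)=g_i(x+w)$ for all $x\in X$ and all $i$. Given $x\in X$, let
  $x^+\in X$ be the maximum of $x$ and $w$. Since $x^++w\le x\le x^+$, we have
  $g_i(x)=g_i(x^+)$. Thus no generator reads any $t_j$ with $w_j=1$, contrary
  to strong connectivity.

  So some $t_i$-edge is collapsed. If two $t_i$-edges are joined by a
  $t_j$-edge, they lie in a square or in a $t_it_jt_i$ path. In either case
  collapsing one collapses the other: on a path $a,b,c,d$, the relation
  $a\sim b$ gives $a\sim c$ and then $b\sim d$. Raising the upper end of a
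  $t_i$-edge to $\one$ links it through such steps to the $t_i$-edge at
  $\one$. Hence all $t_i$-edges are collapsed. If $t_j$ reads $t_i$, the first
  paragraph now gives a collapsed $t_j$-edge. By strong connectivity every
  edge is collapsed.
\end{proof}

\begin{thm}[Monotone rules]\label{thm:monotone}
  A strongly connected monotone system with $|X|\ge N_0$ is universal, unless
  its coordinates can be cyclically ordered so that $g_i(x)=x_{i-1}$ on $X$.
  In that case it is rule $60$ and $G=\SL_n(2)$.
\end{thm}

\begin{proof}
  By Proposition~\ref{prop:primitive} and Theorem~\ref{thm:main} we may
  assume the system is affine. Let $R_i$ be the set of $j$ such that $t_i$
  reads $t_j$, so that $g_i(x)=1+\sum_{j\in R_i}(1+x_j)$ on $X$. If every
  $R_i$ is a singleton, then the digraph is a cycle and we have rule $60$,
  whose group is identified in \cite{MMM}.

  If $j\ne k$ both lie in some $R_i$, then $\one+e_j+e_k\notin X$, since the
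  formula would violate monotonicity there. So $t_j$ and $t_k$ read each
  other. Let $C\supseteq\{j,k\}$ be a maximal set of indices whose generators
  all read one another. Suppose $a\in C$ and $l\in R_a\setminus C$. For each
  other $b\in C$ we have $b,l\in R_a$, so $t_b$ and $t_l$ read each other.
  Then $a,l\in R_b$, so $t_a$ and $t_l$ also read each other, contrary to
  maximality. By strong connectivity $C$ contains every index. Hence
  $X=\{\one,\one+e_1,\dots,\one+e_n\}$ and $G=\sym_X$.
\end{proof}

When a mixed pair is visible, no size condition is needed. In the
\emph{threshold-$j$ rule}, or Fredrickson--Andersen rule, an update changes a
vertex exactly when at least $j$ of its neighbors are in state $1$.

\begin{cor}[Threshold rules]\label{cor:threshold}
  The threshold-$1$ rule is universal on the nonzero states of every connected
  graph with at least three vertices. On the $d$-dimensional torus
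  $\Circ_L^d$ with $L\ge4$, the threshold-$j$ rule is universal on its ergodic
  component for all $1\le j\le2d$.
\end{cor}

\begin{proof}
  By Proposition~\ref{prop:primitive} and Theorem~\ref{thm:mixed}, it suffices
  to find a corner for each pair of adjacent vertices $a,b$, and a nontrivial
  orbit of another kind for one such pair.

  For threshold $1$, every nonzero state can be raised to $\one$. Setting all
  vertices except $a,b$ to $0$ gives a corner. Setting a third vertex adjacent
  to one of them to $1$ gives an orbit of size $4$.

  On the torus, start at $\one$ and switch off $2d-j$ of the other neighbors of
  $a$ and $2d-j$ of the other neighbors of $b$. Each chosen vertex is adjacent
  to at most one other, so these moves are allowed, and they lead to a corner.
  If $j<2d$, the orbit of $\one$ under $\gen{t_a,t_b}$ is a square. If $j=2d$,
  switching off another neighbor of $a$ gives a single edge.
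\end{proof}

On $\Circ_n$ the threshold-$1$ rule is rule $54$. Its generators have
$3\cdot2^{n-3}$ two-cycles, so this case of the corollary gives the group
$\alt_{2^n-1}$ predicted in \cite{MMM}. The threshold-$2$ rule gives the Lucas
groups of \cite{MMM}, which are also covered by \cite{Striker}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Concluding Remarks}\label{sec:conclusion}

We have not computed $N_0$, and the main remaining problem is to list the
exceptional systems. Each has a twisted pair and no mixed pair, and
Section~\ref{sec:twisted} shows that its group is almost simple or of diagonal
type. We know of only one.

\begin{conj}[A single exception]
  Up to complementing coordinates, Example~\ref{ex:57} is the only primitive
  orbit system that is neither affine nor universal.
\end{conj}

Three further questions seem natural. The first is whether the classification
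of finite simple groups can be avoided, at least in Theorem~\ref{thm:mixed}. The
second is which primitive groups arise on the maximal blocks of an imprimitive
system. Proposition~\ref{prop:cover} passes to such quotients, but the
coordinates do not. The third concerns larger sets of vertex states, where two
noncommuting updates can generate a group with a regular orbit, so that a
substitute for Proposition~\ref{prop:cover} is needed.

\begin{thebibliography}{99}

\bibitem{AGS} S.~Aaronson, D.~Grier, and L.~Schaeffer, \emph{The
classification of reversible bit operations}, arXiv:1504.05155.

\bibitem{BS} J.~S. Bloom and D.~Saracino, \emph{Transitive generalized toggle
groups containing a cycle}, arXiv:2310.11387.

\bibitem{BH} R.~Brown and S.~P. Humphries, \emph{Orbits under symplectic
transvections II: the case $K=\F_2$}, Proc. London Math. Soc. (3) \textbf{52}
(1986), 532--556.

\bibitem{BG} T.~C. Burness and R.~M. Guralnick, \emph{Fixed point ratios for
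finite primitive groups and applications}, Adv. Math. \textbf{411} (2022),
108778.

\bibitem{CF} P.~J. Cameron and D.~G. Fon-Der-Flaass, \emph{Orbits of
antichains revisited}, European J. Combin. \textbf{16} (1995), 545--554.

\bibitem{CMRT} N.~Cancrini, F.~Martinelli, C.~Roberto, and C.~Toninelli,
\emph{Kinetically constrained spin models}, Probab. Theory Related Fields
\textbf{140} (2008), 459--504.

\bibitem{DM} J.~D. Dixon and B.~Mortimer, \emph{Permutation groups}, Graduate
Texts in Mathematics, vol. 163, Springer, 1996.

\bibitem{GS} S.~Guest and P.~Spiga, \emph{Finite primitive groups and regular
orbits of group elements}, Trans. Amer. Math. Soc. \textbf{369} (2017),
997--1024.

\bibitem{Gur} R.~M. Guralnick, \emph{Subgroups of prime power index in a simple
group}, J. Algebra \textbf{81} (1983), 304--311.

\bibitem{HMR} A.~\AA. Hansson, H.~S. Mortveit, and C.~M. Reidys, \emph{On
asynchronous cellular automata}, Adv. Complex Syst. \textbf{8} (2005),
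521--538.

\bibitem{Jones} G.~A. Jones, \emph{Primitive permutation groups containing a
cycle}, Bull. Aust. Math. Soc. \textbf{89} (2014), 159--165.

\bibitem{LSa} M.~W. Liebeck and J.~Saxl, \emph{Minimal degrees of primitive
permutation groups, with an application to monodromy groups of covers of
Riemann surfaces}, Proc. London Math. Soc. (3) \textbf{63} (1991), 266--314.

\bibitem{LSh} M.~W. Liebeck and A.~Shalev, \emph{Simple groups, permutation
groups, and probability}, J. Amer. Math. Soc. \textbf{12} (1999), 497--520.

\bibitem{MMM} M.~Macauley, J.~McCammond, and H.~S. Mortveit, \emph{Dynamics
groups of asynchronous cellular automata}, J. Algebraic Combin. \textbf{33}
(2011), 11--35.

\bibitem{McL} J.~McLaughlin, \emph{Some subgroups of $\mathrm{SL}_n(\F_2)$},
Illinois J. Math. \textbf{13} (1969), 108--115.

\bibitem{NY} Y.~Numata and Y.~Yamanouchi, \emph{On the action of the toggle
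group of the Dynkin diagram of type $A$}, Algebr. Comb. \textbf{5} (2022),
149--161.

\bibitem{Salo} V.~Salo, \emph{Universal gates with wires in a row},
arXiv:1809.08050.

\bibitem{Striker} J.~Striker, \emph{Rowmotion and generalized toggle groups},
Discrete Math. Theor. Comput. Sci. \textbf{20} (2018), no.~1, Paper 17.

\bibitem{Vielhaber} M.~Vielhaber, \emph{Computing by temporal order:
asynchronous cellular automata}, arXiv:1208.2762.

\bibitem{Wilson} R.~M. Wilson, \emph{Graph puzzles, homotopy, and the
alternating group}, J. Combin. Theory Ser. B \textbf{16} (1974), 86--96.

\end{thebibliography}

\end{document}
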